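\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OnlineOV}{\mathsf{OnlineOV}}
\newcommand{\Build}{\texttt{Build}}
\newcommand{\Query}{\texttt{Query}}
\newcommand{\eps}{\varepsilon}

\title{Online Orthogonal Vectors by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the deterministic time-space tradeoff for Online Orthogonal Vectors due to Gajulapalli, Golovnev, King and Saraogi (2026). For every integer $1\le i\le d$, a set of $n$ vectors in $\{0,1\}^d$ can be preprocessed in time $O\big(\binom{d}{\le d/i}\,idn\big)$ into $O\big(\binom{d}{\le d/i}\,idn^{1-1/i}\big)$ bits, so that deciding whether a query is orthogonal to some input vector takes time $O(idn^{1-1/i})$.

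Our data structure is a flat list of tables, all of one kind, and a query reads one row of each. A single double count gives all three bounds. It replaces the partition lemma and the three recurrences of the original proof.
\end{abstract}

\section{Introduction}

The Orthogonal Vectors problem asks whether two of $n$ given Boolean vectors have disjoint supports. It is one of the basic problems of fine-grained complexity~\cite{W05}. In its online version, $\OnlineOV_{n,d}$, a set $X\subseteq\{0,1\}^d$ of $n$ vectors is known in advance and is preprocessed in time $T_p$ into $S$ bits. Afterwards we must decide, in time $T$, whether a query $q\in\{0,1\}^d$ is orthogonal to a member of~$X$. Up to a factor of two in the dimension, this is the Partial Match problem studied by Rivest~\cite{R76}.

Tabulating every answer costs $2^d$ bits, and scanning $X$ costs $nd$ time per query. Charikar, Indyk and Panigrahy~\cite{CIP02} gave tradeoffs between these extremes, among them query time $n/2^k$ with space $n\cdot 2^{O(d\log^2 d\sqrt{k/\log n})}$. For $d=c\log n$, Chan~\cite{C17} obtained space $n^{1+\delta}$ and expected query time $n^{1-\Omega(1/(c\log c))}$ from a randomized variant of $k$-d trees. Andoni, Jiang and Weinstein~\cite{AJW25} derived a comparable randomized bound from communication protocols.

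Gajulapalli, Golovnev, King and Saraogi~\cite{GGKS26} recently matched Chan's bound deterministically and improved the tradeoff of~\cite{CIP02} in higher dimensions. Both results are instances of one theorem, the worst-case data structure of \cite[Section~3.2]{GGKS26}. We know of no other proof of that theorem.

\subsection{Our Results}

We give a simpler proof, for all values of the parameters and including the bound on preprocessing time.

\begin{theorem}[\cite{GGKS26}; cf.\ Theorem~\ref{thm:main}]\label{thm:intro}
For all $n\ge1$ and all integers $1\le i\le d$, there is a deterministic data structure for $\OnlineOV_{n,d}$ with
\[
T=O\big(idn^{1-1/i}\big),\qquad
S=O\Big(\tbinom{d}{\le d/i}\,idn^{1-1/i}\Big),\qquad
T_p=O\Big(\tbinom{d}{\le d/i}\,idn\Big).
\]
\end{theorem}

The hidden constants are absolute. The original proof treats $d/i$ as an integer and gives explicit constants. We recover those constants when $i$ divides $d$ (Remark~\ref{rem:constants}), and we also cover the case where it does not. The two headline upper bounds of~\cite{GGKS26} follow by choosing $i$ (Corollaries~\ref{cor:any} and~\ref{cor:log}). The average-case results and conditional lower bounds of that paper are separate, and we do not discuss them.

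\paragraph{Techniques.}
We keep the underlying idea of~\cite{GGKS26}, along with its parameters: index candidate lists by sets of $d/i$ coordinates, precompute the answers to sparser queries, and drop coordinates on which many vectors vanish. In~\cite{GGKS26}, a separate routine cuts the input into a pseudorandom part and structured parts of equal size. The data structure consists of bitmaps, candidate lists and recursive copies of itself. It is queried recursively and has two base cases. Correctness and each of the three resource bounds are proved by induction.

Three changes make this machinery unnecessary.
\begin{itemize}
\item The original induction needs an \emph{upper} bound on the size of each subproblem, which is why the parts have equal size. We charge costs to input vectors, and this needs only a \emph{lower} bound. So a list that is too long is simply moved, whole, in the same pass that writes the lists. There is no partition routine, no notion of pseudorandomness and no recurrence.
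\item We truncate lists to a fixed length. A sparse query needs only one witness, so these lists also do the work of the bitmaps. No base case is needed either, because a list of distinct vectors cannot overflow once no coordinates remain.
\item We store only unmodified input vectors. A table can then be read without reference to any other, and the query algorithm is a loop over the tables.
\end{itemize}

Splitting off a subfamily that is too concentrated in a subcube is a familiar step. It appears in the density-restoring partitions of G\"o\"os, Pitassi and Watson~\cite{GPW17} and the spread approximations of Kupavskii and Zakharov~\cite{KZ22}. Larsen and Williams~\cite{LW17} greedily extract nearly all-zero submatrices for online matrix-vector multiplication. We use no result from these papers or from~\cite{GGKS26}.

\subsection{Proof Overview}

View vectors as subsets of $[d]$, and let $t=d/i$. A \emph{table} serves a family of vectors that all lie inside some $F\subseteq[d]$. For each $C\subseteq F$ of size at most $t$, it has a row with room for $\ell$ vectors disjoint from~$C$. A query reads the row named by its first $t$ elements in $F$. If it has fewer than $t$ such elements, then any vector of the family disjoint from them is a witness. Otherwise the row holds every candidate, unless it has overflowed. The candidates of an overflowing row all lie inside $F\setminus C$, and we move them to a new table on that set.

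Take $\ell\approx n^{(|F|-t)/d}$. Then a table on a set $F$ is opened only for $n^{|F|/d}$ or more vectors, which is $n^{1/i}$ times its own row length. Each vector enters at most $i$ tables, since every move discards $t$ coordinates. Hence the row lengths of all the tables add up to at most $in^{1-1/i}$.

\section{Preliminaries}

Logarithms are in base $2$, and $\widetilde O(\cdot)$ hides factors polylogarithmic in $n$. We identify a vector in $\{0,1\}^d$ with its support in $[d]=\{1,\dots,d\}$, so orthogonal means disjoint. We write $\binom{d}{\le y}=\sum_{0\le k\le y}\binom dk$.

\begin{definition}
An \emph{$(S,T)$-data structure} for $\OnlineOV_{n,d}$ with preprocessing time $T_p$ is a pair of deterministic algorithms. The first maps a set $X$ of $n$ subsets of $[d]$ to a string of at most $S$ bits in time $T_p$. The second, given $q\subseteq[d]$ and random access to that string, decides in time $T$ whether $x\cap q=\emptyset$ for some $x\in X$.
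\end{definition}

As in~\cite{GGKS26}, the input is a set, so $d\ge\log n$. Repeated vectors can be removed by radix sort in time $O(nd)$.

We work on a word RAM whose words can hold an address, and allow $O(d)$ time for an operation on subsets of $[d]$. This includes locating the entry for $C$ in an array indexed by the subsets of $F$ of size at most $t$. Indeed, if $C$ occupies positions $c_1<\dots<c_k$ of $F$, we use the standard index $\sum_{h<k}\binom{|F|}{h}+\sum_{h=1}^{k}\binom{c_h-1}{h}$ (see~\cite{C73}). Computing it takes $O(d)$ arithmetic operations, since neighbouring nonzero binomial coefficients differ by one multiplication and one division.

The following estimate is needed only for the corollaries.

\begin{fact}\label{fact:binom}
For $i\ge1$ we have $\binom{d}{\le d/i}\le(ei)^{d/i}$.
\end{fact}
\begin{proof}
We have $i^{-d/i}\binom{d}{\le d/i}\le\sum_k\binom dk i^{-k}=(1+1/i)^d\le e^{d/i}$.
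\end{proof}

\section{Algorithms}

We state the algorithms for $d=it$ with $t$ an integer. The last paragraph of the proof reduces the general case to this one. Fix any $x_0\in X$, to be used as padding. Preprocessing is the call $\Build(X,[d])$. Throughout, $n$, $d$ and $t$ keep their original values, and all calls append to one common list of tables.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A set $F\subseteq[d]$ and a family $G\subseteq X$ of subsets of $F$.}
$\ell\gets\lfloor n^{(|F|-t)/d}\rfloor$,\quad $R\gets G$\;
Append a new table, labelled $(F,\ell)$, whose rows have $\ell$ slots each\;
\ForEach{$C\subseteq F$ with $|C|\le t$}{
  $L\gets\{x\in R: x\cap C=\emptyset\}$\;
  Write $\min(\ell,|L|)$ members of $L$ in row $C$ of this table, and pad with $x_0$\;
  \If{$|C|=t$ and $|L|>\ell$}{
    $R\gets R\setminus L$;\quad $\Build(L,F\setminus C)$\;
  }
}
\caption{$\Build(G,F)$}
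\end{algorithm}

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A query $q\subseteq[d]$ and access to the list of tables.}
\ForEach{table, with label $(F,\ell)$,}{
  $C\gets$ the first $\min(t,|q\cap F|)$ elements of $q\cap F$\;
  \lIf{some vector in row $C$ is disjoint from $q$}{\Return $1$}
}
\Return $0$\;
\caption{$\Query(q)$}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $n\ge1$, let $1\le i\le d$ be integers, and put $B=\binom{d}{\le d/i}$. There is an $(S,T)$-data structure for $\OnlineOV_{n,d}$ with preprocessing time $T_p$, where
\[
T=O\big(idn^{1-1/i}\big),\qquad S=O\big(Bidn^{1-1/i}\big),\qquad T_p=O(Bidn).
\]
\end{theorem}

We first record the two choices of $i$ that give the headline bounds of~\cite{GGKS26}.

\begin{corollary}\label{cor:any}
Let $n$ be sufficiently large and $\frac{\log\log n}{\log n}\le\eps<\frac12$. Then $\OnlineOV_{n,d}$ has a data structure with
\[
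T\le n^{1-\eps}d,\qquad S\le 2^{O(\eps d\log(1/\eps))}\,n^{1-\eps}d,\qquad T_p\le 2^{O(\eps d\log(1/\eps))}\,n^{1+\eps}d.
\]
\end{corollary}
\begin{proof}
Take $i=\lfloor 1/(2\eps)\rfloor$, so that $2\eps\le1/i\le4\eps$ and $1\le i\le\frac{\log n}{2\log\log n}\le d$. Fact~\ref{fact:binom} gives $B\le(e/(2\eps))^{4\eps d}$. Also $n^{1-1/i}\le n^{1-2\eps}$, and $i\le n^\eps/(2\log\log n)$ because $\log n\le n^\eps$. The factor $2\log\log n$ absorbs the constants of Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}[$d=c\log n$]\label{cor:log}
Fix $c\ge2$ and $\delta\ge(2e\log c)/c$, and let $i=\lceil(2c\log c)/\delta\rceil$. For sufficiently large $n$, $\OnlineOV_{n,c\log n}$ has a data structure with
\[
T=\widetilde O\big(n^{1-1/i}\big)\qquad\text{and}\qquad S,\;T_p=\widetilde O\big(n^{1+\delta}\big).
\]
In particular, $T=n^{1-\Omega(1/(c\log c))}$ for each fixed $\delta$.
\end{corollary}
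\begin{proof}
It suffices to show that $B\le n^\delta$. Let $y=(2c\log c)/\delta$. If $y\le1$, then $\delta\ge c$ and $B=n^c$. Otherwise, note that $ey\le c^2$ and that $\log(ez)/z$ decreases for $z\ge1$. Fact~\ref{fact:binom} then gives $\log B\le d\log(ey)/y\le\delta\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $d=it$.

\paragraph{Counting.}
Every call $\Build(G,F)$ satisfies
\begin{equation}\label{eq:inv}
|F|\in\{t,2t,\dots,it\},\qquad x\subseteq F\ \text{ for all }x\in G,\qquad |G|\ge n^{|F|/d}.
\end{equation}
This is clear for the first call. Suppose a call satisfying \eqref{eq:inv} invokes $\Build(L,F\setminus C)$. The members of $L$ are subsets of $F\setminus C$, and $|L|\ge\ell+1>n^{|F\setminus C|/d}$. Since $\ell\ge1$, the set $F\setminus C$ has two distinct subsets, so its size $|F|-t$ is a positive multiple of $t$. Thus the new call satisfies \eqref{eq:inv} too.

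By \eqref{eq:inv}, every call has $1\le\ell\le n^{-1/i}|G|$. A call passes each vector on at most once, and $|F|$ drops by $t$ when it does. So each vector belongs to $G$ in at most $i$ calls. Summing over all calls,
\begin{equation}\label{eq:count}
\sum|G|\le in\qquad\text{and hence}\qquad\sum\ell\le in^{1-1/i}.
\end{equation}

\paragraph{Correctness.}
Rows contain only members of $X$, so the answer $1$ is always right. Conversely, let $x\in X$ be disjoint from $q$, and consider the last call $\Build(G,F)$ with $x\in G$. There, $x$ never leaves $R$. Let $C\subseteq q$ name the row that $\Query$ reads in this call's table. The list $L$ computed for $C$ contains $x$.
\begin{itemize}
\item If $|C|=t$, then $|L|\le\ell$, as otherwise $x$ would have been passed on. So $x$ is in row $C$.
\item If $|C|<t$, then $C=q\cap F$. The members of $L$ lie inside $F$ and avoid $C$, so all of them are disjoint from $q$. At least one of them is in row $C$.
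\end{itemize}
In both cases $\Query$ returns $1$.

\paragraph{Space and time.}
A table has at most $B$ rows, so with its label it occupies $O(B\ell d)$ bits. A query spends $O(\ell d)$ time on it. The call that writes it spends $O(B|G|d)$ time, not counting the calls it makes.\footnote{The $i$ possible values of $\ell$ are computed once. If $i\ge\log n$, then $n^{1/i}\le2$, and scanning $X$ already meets the bounds of the theorem. Otherwise, binary search with $O(\log^2n)$-bit integers finds these values in time polylogarithmic in $n$.}
Summing with \eqref{eq:count} gives the three bounds.

\paragraph{Arbitrary $d$.}
Write $d=it+s$ with $0\le s<i$. Radix sort $X$ by its last $s$ coordinates into $K\le2^s$ nonempty classes, of sizes $n_1,\dots,n_K$. Within a class, the vectors are distinct on the first $it$ coordinates. Build the structure above on those coordinates for each class, with $n_k$ in place of $n$, and store it with its length and the class's $s$-bit pattern. A query consults the classes whose pattern it is disjoint from. The bounds change by only a constant factor, because $\sum_k n_k=n$ and, by concavity,
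\[
K\le\sum_k n_k^{1-1/i}\le K^{1/i}\,n^{1-1/i}\le2n^{1-1/i}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:constants}
The statement in~\cite{GGKS26} reads $T\le2idn^{1-1/i}$, $S\le Bidn^{1-1/i}$ and $T_p\le Bidn$. For $d=it$, \eqref{eq:count} gives these constants if we charge $d$ steps per look-up or disjointness test and, as is done there, ignore bookkeeping. A query makes at most $\sum\ell$ look-ups and at most $\sum\ell$ tests. Preprocessing makes at most $B\sum|G|$ tests. As for space, $\ell$ is determined by $|F|$, and the first table needs no label. Every other table has fewer than $B$ rows, which leaves room for the $d$ bits of $F$. So each table fits in $B\ell d$ bits.
\end{remark}

\end{document}
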